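\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}_{F}}
\newcommand{\G}{\Gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Boundary values of holomorphic forms]{Boundary values of holomorphic differential forms on locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
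For Siegel and orthogonal modular varieties, Ma identified the Siegel operator on holomorphic differential forms with restriction to the boundary Kuga variety. We prove such an identification at every cusp of every locally symmetric variety attached to a $\Q$-simple group, with a uniform formula for the Leray level. We then determine exactly which types of forms can have nonzero boundary value, at all cusps of corank $\geq 2$ and at all cusps for groups of type $A$ or $C$. The answer includes non-cuspidal forms for $E_6$ and $E_7$, and an arithmetic obstruction for unitary groups over division algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $X=\D/\G$ be a noncompact locally symmetric variety of dimension $n>1$, where $\G\subset\GG(\R)^{\circ}$ is a neat arithmetic subgroup of a $\Q$-simple adjoint group $\GG$. Thus $\GG={\rm Res}_{E/\Q}G$ for an absolutely simple group $G$ over a totally real field $E$ of degree $d$, and $\D=\D_1\times\cdots\times\D_d$ with $\D_i$ irreducible. Pommerening \cite{Po} proved that a holomorphic form $\omega$ of degree $k<n$ on $X$ extends over a smooth toroidal compactification $X^{\Sigma}$. When $X$ is a Siegel or an orthogonal modular variety over $\Q$, Ma (\cite{Ma1} Theorems 1.1 and 6.1), building on Weissauer \cite{We}, showed that the restriction of $\omega$ to the boundary is computed by the Siegel operator and lies at a single level of the holomorphic Leray filtration. (For $k=n$ the Siegel operator is a residue map \cite{Ma2}.) In this paper we prove a theorem of this kind for every $X$, and study when the boundary values are nonzero.

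We first introduce the weights. The Dynkin diagram of $\D_i$ has one noncompact vertex $\alpha_i$. By a \textit{type} we mean a collection $S=(S_1,\dots,S_d)$, where $S_i$ is either empty or a connected subdiagram containing $\alpha_i$. It defines irreducible subdomains $\D_{S_i}\subset\D_i$ (a point if $S_i=\emptyset$), and an irreducible automorphic vector bundle $\E_S\subset\Omega^{k}_{X}$ in degree $k=n-\sum_i\dim\D_{S_i}$. With $M_S(\G)=H^0(X,\E_S)$, we have (\S\ref{ssec: types})
\begin{equation}\label{eqn: types}
H^0(X,\Omega_X^k)=\bigoplus_{\deg S=k}M_S(\G), \qquad \omega=\sum_S\omega_S .
\end{equation}
Let $c(\,\cdot\,)$ be the Fano index of the compact dual ($0$ for a point), and put
\[
m(S_i)=c(\D_i)-c(\D_{S_i}).
\]
The possibilities for a nonempty proper subdiagram are as follows, where ${\rm I}_{p,q}$, ${\rm II}_N$, ${\rm III}_g$, ${\rm IV}_N$ are the domains of ${\rm SU}(p,q)$, ${\rm SO}^{\ast}(2N)$, ${\rm Sp}(2g,\R)$, ${\rm SO}(2,N)$.
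\begin{equation}\label{eqn: table}
\begin{array}{c|c|c|c}
\D_i & \D_{S_i} & \rk\D_{S_i} & m(S_i)\\ \hline
{\rm I}_{p,q} & {\rm I}_{p-a,q-b} & \min(p-a,q-b) & a+b\\
{\rm II}_{N} & {\rm II}_{N-t} & \lfloor (N-t)/2\rfloor & 2t\\
{\rm III}_{g} & {\rm III}_{g-t} & g-t & t\\
E_6 & {\rm IV}_{8} & 2 & 4\\
E_7 & {\rm IV}_{10} & 2 & 8\\
{\rm II},\ {\rm IV},\ E_6,\ E_7 & \text{ball of dimension } j & 1 & c(\D_i)-j-1
\end{array}
\end{equation}

Let $F=\prod_iF_i$ be a cusp of $\D$. Its \textit{corank} $r=\rk\D_i-\rk F_i$ does not depend on $i$. We say that $S$ is \textit{$F$-admissible} if
\begin{enumerate}
\item[(a)] $\rk\D_{S_i}\geq r$ for every $i$, and
\item[(b)] $m(S_1)=\cdots=m(S_d)$.
\end{enumerate}
We then write $m(S)$ for the common value. The strata of $X^{\Sigma}$ over the Baily-Borel stratum $X_F$ are torus bundles over a variety $Y_F$, which has a smooth abelian fibration $\pi_F\colon Y_F\to X_F'$ over a finite cover of $X_F$. Let $L^{l}\Omega^k_{Y_F}=\pi_F^{\ast}\Omega^l_{X_F'}\wedge\Omega_{Y_F}^{k-l}$ be the holomorphic Leray filtration. The Siegel operator $\Phi_F$ sends $M_S(\G)$ to sections of an automorphic vector bundle $\E_{S,F}$ on $X_F'$.

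\begin{theorem}\label{thm: main}
Let $F$ be any cusp, let $k<n$, and let $S$ range over the types of degree $k$.

(1) If $S$ is not $F$-admissible, then $\Phi_F$ vanishes on $M_S(\G)$.

(2) If $S$ is $F$-admissible, there is a canonical embedding
\[
\pi_F^{\ast}\E_{S,F}\hookrightarrow L^{l(S)}\Omega^k_{Y_F}, \qquad l(S)=k-d\,r\,m(S).
\]
For each $l$, the map $\bigoplus_{l(S)=l}\pi_F^{\ast}\E_{S,F}\to{\rm Gr}^l_L\Omega^k_{Y_F}$ is the pullback of an embedding $\bigoplus_{l(S)=l}\E_{S,F}\hookrightarrow\Omega^l_{X_F'}\otimes\pi_{F\ast}\Omega^{k-l}_{\pi_F}$.

(3) The restriction of a holomorphic $k$-form $\omega$, as a differential form, to any stratum of $X^{\Sigma}$ over $X_F$ is the pullback of the following $k$-form on $Y_F$:
\[
\omega_F=\sum_{S\ F\text{-admissible}}\pi_F^{\ast}\Phi_F(\omega_S).
\]
\end{theorem}

For $\D={\rm III}_g$ and $\D_S={\rm III}_{\alpha}$ the level is $k-r(g-\alpha)$, and for $\D={\rm IV}_n$ and $k>0$ it is $1$. These are the two theorems of Ma.

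Our second result is a converse to (1). If $G$ is of type $A_{N-1}$ with $N\geq3$, it comes from a Hermitian space over a division algebra whose center is a CM field, and we let $\delta$ be the degree of this algebra. In all other cases we put $\delta=1$. We call $\G$ a congruence subgroup if it contains the image of a congruence subgroup of the simply connected cover.

\begin{theorem}\label{thm: sharp}
Assume that $F$ has corank $r\geq2$, or that $G$ is of type $A$ or $C$. For a type $S$ of degree $0<k<n$, the following are equivalent.

(1) $\Phi_F$ is nonzero on $M_S(\G)$ for some congruence subgroup $\G$.

(2) $S$ is $F$-admissible and $\delta$ divides $m(S)$.
\end{theorem}

For example, every group of type $E_6$ (resp.~$E_7$) with a cusp of corank $2$ has, at some level, non-cuspidal holomorphic forms of degree $8d$ (resp.~$17d$). Theorem \ref{thm: sharp} also shows that the decomposition by types is needed in Theorem \ref{thm: main}, since the Leray level is not determined by $k$ and $F$. On ${\rm I}_{2,4}$ the types ${\rm I}_{1,4}$ and ${\rm I}_{2,2}$ both have degree $4$, and at a cusp of corank $1$ they give nonzero forms of levels $3$ and $2$.

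Theorem \ref{thm: sharp} leaves out the cusps of corank $1$ in types $B$, $D$, $E$. Theorem \ref{thm: main} holds there, but we do not determine which admissible types occur.

We also obtain a version of \cite{Ma1} Corollary 1.2 for every $X$ and for one cusp at a time.

\begin{corollary}\label{cor: cusp}
For a holomorphic form $\omega$ of degree $0<k<n$ and a cusp $F$, the following are equivalent.

(1) $\Phi_F(\omega_S)=0$ for all $S$.

(2) The differential form $\omega$ restricts to zero on all strata over $X_F$.

(3) The class of $\omega$ restricts to zero on the Borel-Serre face of the stabilizer of $F$.
\end{corollary}

After preliminaries in \S\ref{sec: prelim}, we describe the Siegel operator in \S\ref{sec: Siegel}. That section follows the plan of \cite{Ma1} \S3, and is in substance the degree $0$ case of the boundary calculations of Harris-Zucker \cite{HZ}. Theorem \ref{thm: main} and Corollary \ref{cor: cusp} are proved in \S\ref{sec: forms}, and Theorem \ref{thm: sharp} in \S\ref{sec: classical} and \S\ref{sec: exceptional}. For classical groups we use theta series, as Anderson \cite{An} did for compact quotients, together with the tower argument of Rallis \cite{Ra}. For exceptional groups we use residues of Eisenstein series, a method by which Kim \cite{Ki} obtained singular scalar-valued forms on $E_7$. For the existence of holomorphic forms in the orthogonal case, see Horinaga-Ma \cite{HM}.

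The condition $\delta\mid m(S)$ is an analogue of Clozel's vanishing theorem \cite{Cl2} for compact unitary Shimura varieties. Its necessity (\S\ref{ssec: division}) relies on Mok's endoscopic classification \cite{Mok}, whose last missing inputs are provided by the preprints \cite{AGIKMS} and \cite{HD}. No other part of the paper uses that classification.

\section{Cusps and automorphic vector bundles}\label{sec: prelim}

We fix notation and recall standard facts. Our reference for \S\ref{ssec: domain} and \S\ref{ssec: roots} is \cite{AMRT} Chapter III.

\subsection{Siegel domain realization}\label{ssec: domain}

Let $P\subset\GG$ be the parabolic subgroup attached to $F$, $W$ its unipotent radical, $U$ the center of $W$, and $C\subset U_{\R}$ the associated cone. We write $W_{\Z}=W\cap\G$ and $U_{\Z}=U\cap\G$. There is a cocharacter of $G$ over $E$ whose derivative $h=h_1+\cdots+h_d$ gives an eigenspace decomposition
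\[
\fg:={\rm Lie}\,\GG_{\C}=\bigoplus_{j=-2}^{2}\fg_j,\qquad
{\rm Lie}\,U_{\C}=\fg_{-2},\quad {\rm Lie}\,W_{\C}=\fg_{-2}\oplus\fg_{-1}.
\]
Its centralizer $M$ is a Levi subgroup of $P$.

The ideal $\fl=[\fg_2,\fg_{-2}]$ of $\fg_0$ is defined over $\Q$, and is the complexified Lie algebra of ${\rm Aut}(C)$. Its $i$-th factor is $\C h_i\oplus\fl_i'$, where $\fl_i'$ is semisimple (zero if $r=1$), has no compact factor over $\R$, and acts irreducibly on the $i$-th factor of $\fg_2$. We put $\fl'=\bigoplus_i\fl_i'$.

The open set $\D(F)=U_{\C}\cdot\D$ of the compact dual has a two-step fibration
\[
\D(F)\stackrel{\pi_1}{\longrightarrow}\V\stackrel{\pi_2}{\longrightarrow}F .
\]
Here $\pi_1$ is a principal $U_{\C}$-bundle whose fibers meet $\D$ in tube domains, and $W_{\R}/U_{\R}$ acts simply transitively on the $\pi_2$-fibers by translation. The fibers of $\pi_2\circ\pi_1$ are $W_{\C}$-orbits, and $M(\R)^{\circ}$ acts transitively on $F$. Let $\G(F)=\G\cap P$, and let $\G(F)'$ be the subgroup centralizing $U$. Then $Y_F=\V/\G(F)'$ and $X_F'=F/\G(F)'$.

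We take $X^{\Sigma}$ smooth and projective with simple normal crossing boundary. Its strata $\Delta_{\sigma}$ over $X_F$ are labelled by the cones $\sigma$ whose relative interior lies in $C$. Near $\Delta_{\sigma}$, the variety $X^{\Sigma}$ is locally isomorphic to the relative torus embedding of $\D(F)/U_{\Z}\to\V$ defined by $\sigma$. This makes $\Delta_{\sigma}$ a torus bundle over $Y_F$.

\subsection{Roots}\label{ssec: roots}

The partial Cayley transform gives a point $x\in\D(F)$ fixed by $h$. We are free to move it by $M(\R)^{\circ}$. Its stabilizer in $\fg$ is a parabolic subalgebra $\fk\oplus\fn$ with $h\in\fk$ and abelian nilradical $\fn$, and the Killing form identifies $\fn$ with the cotangent space at $x$. Let $\Psi=\bigsqcup_i\Psi^i$ be the set of roots in $\fn$.

We can choose a Cartan subalgebra of $\fk$ and a positive system containing $\Psi$ such that
\begin{equation}\label{eqn: h}
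h_i=\gamma_1^{\vee}+\cdots+\gamma_r^{\vee},
\end{equation}
where $\gamma_1=\alpha_i,\gamma_2,\dots$ is Harish-Chandra's sequence in $\Psi^i$. Thus $\gamma_j$ is the lowest root of $\Psi^i$ strongly orthogonal to its predecessors. These roots are long, and the full sequence has length $\rk\D_i$. By the restricted root theorem \cite{Mo}, $h$ takes values in $\{0,1,2\}$ on $\Psi$ and in $\{0,-1\}$ on the positive roots of $\fk$. Indexing by eigenvalues of $h$, we have
\[
\Psi=\Psi_0\sqcup\Psi_1\sqcup\Psi_2,\qquad \fn=\fn_0\oplus\fn_1\oplus\fn_2,\qquad \fk=\fk_{-1}\oplus\fk_0\oplus\fk_1 .
\]
In particular $\fn_2=\fg_2$ and $\fl\subset\fk_0$, and $\fk_0\oplus\fk_{-1}$ is a standard parabolic subalgebra of $\fk$. Any lexicographic order defining our positive system may be used in \eqref{eqn: h}, because the resulting elements are conjugate under the Weyl group of $\fk$ and are all antidominant for $\fk$.

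Taking annihilators of $\fg_{-2}\oplus\fg_{-1}$ and $\fg_{-2}$, we see that the filtration
\begin{equation}\label{eqn: filtration}
\pi_1^{\ast}\pi_2^{\ast}\Omega^1_F\subset\pi_1^{\ast}\Omega^1_{\V}\subset\Omega^1_{\D(F)}
\end{equation}
has fiber $\fn_0\subset\fn_0\oplus\fn_1\subset\fn$ at $x$. We also recall that
\begin{equation}\label{eqn: index}
c(\D_i)=\sum_{\beta\in\Psi^i}\beta(\gamma^{\vee})\qquad\text{for any long root }\gamma\in\Psi^i .
\end{equation}
This is the dual Coxeter number of $G$, so it does not depend on $i$.

\subsection{Types}\label{ssec: types}

For a type $S$, let $\Psi(S)$ be the set of roots of $\Psi$ in the span of $\bigcup_iS_i$. We put
\[
A(S)=\Psi\setminus\Psi(S),\qquad e_S=\bigwedge_{\beta\in A(S)}e_{\beta}\ \in\wedge^k\fn,
\]
where $e_{\beta}$ is a root vector. By Kostant \cite{Ko}, the $\fk$-module $\wedge^{\bullet}\fn$ is multiplicity free, and $e_S$ is the highest weight vector of an irreducible summand $V_S$. This defines $\E_S\subset\Omega^k$.

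By Parthasarathy \cite{Pa} (see also \cite{VZ}), the irreducible unitary holomorphic representations of $\GG(\R)^{\circ}$ with the infinitesimal character of the trivial representation are indexed by the types. The one indexed by $S$, denoted by $\Pi_S$, has minimal $K$-type dual to $V_S$. A holomorphic form of degree $<n$ on $X$ is square-integrable \cite{Ma3}. Hence each of its nonzero Kostant components generates some $\Pi_S$, which proves \eqref{eqn: types}.

\section{Siegel operator and the toroidal boundary}\label{sec: Siegel}

Let $\omega$ be a $\G$-invariant holomorphic $k$-form on $\D$. We expand it as $\omega=\sum_{\ell\in U_{\Z}^{\vee}}\omega^{\ell}$ according to the characters of $U_{\R}/U_{\Z}$. By the Koecher principle, only those $\ell$ which are nonnegative on $C$ occur. The constant term $\omega^0$ is holomorphic and $U_{\R}$-invariant, so it extends to a $U_{\C}$-invariant form on $\D(F)$. It is also $\G(F)$-invariant.

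\begin{lemma}\label{lem: restriction}
If $k<n$, then $\omega$ and $\omega^0$ have the same restriction to $\Delta_{\sigma}$ as differential forms.
\end{lemma}

\begin{proof}
We work on the partial compactification of $\D/U_{\Z}$. There $\omega$ is holomorphic by \cite{Po}, and hence so is each $\omega^{\ell}$. The subtorus of $U_{\R}/U_{\Z}$ spanned by $\sigma$ acts trivially on the $\sigma$-stratum. So the restriction of $\omega^{\ell}$ vanishes unless $\ell\perp\sigma$. A linear form which is nonnegative on $C$ and vanishes at a point of $C$ is zero.
\end{proof}

\begin{lemma}\label{lem: invariance}
The form $\omega^0$ is $W_{\C}$-invariant.
\end{lemma}

\begin{proof}
Let $z\in F$. The bundle $\Omega^k_{\D(F)}/U_{\C}$ on $\V$ induces a vector bundle $\mathcal{B}$ on the compact complex torus $\pi_2^{-1}(z)/W_{\Z}$, and $\omega^0$ gives a section of $\mathcal{B}$. The compact group $T=W_{\R}/U_{\R}W_{\Z}$ acts on $\mathcal{B}$. On this torus the three graded quotients of \eqref{eqn: filtration} have $T$-invariant holomorphic frames, given respectively by covectors at $z$, translation-invariant $1$-forms, and linear forms on ${\rm Lie}\,U_{\C}$. Hence the graded quotients of the induced filtration on $\mathcal{B}$ also have invariant frames, and all their holomorphic sections are invariant. So $T$ acts unipotently on $H^0(\mathcal{B})$, and therefore trivially, being compact. Thus $\omega^0$ is $W_{\R}$-invariant, and $W_{\C}$-invariance follows by holomorphy.
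\end{proof}

For $y\in\D(F)$, consider the vectors in the fiber $(\E_S)_y$ fixed by the stabilizer of $y$ in $W_{\C}$. They form a sub vector bundle $\E_S^F\subset\E_S$, which is the restriction of a $P_{\C}$-homogeneous bundle on the open orbit $P_{\C}\cdot x$. The stabilizer of $x$ in $W_{\C}$ has Lie algebra $\fk_{-1}$. By highest weight theory, the fiber at $x$ is
\begin{equation}\label{eqn: VSF}
V_S^F=(V_S)^{\fk_{-1}}=\text{the irreducible $\fk_0$-module generated by }e_S .
\end{equation}
The action of $W_{\C}$ identifies the fibers of $\E_S^F$ along each $W_{\C}$-orbit. Hence $\E_S^F=\pi_1^{\ast}\pi_2^{\ast}\E_{S,F}$ for a homogeneous bundle $\E_{S,F}$ on $F$, and the $W_{\C}$-invariant sections of $\E_S$ are exactly the pullbacks of sections of $\E_{S,F}$. We use the same symbol for its descent to $X_F'$.

For $\omega\in M_S(\G)$, Lemma \ref{lem: invariance} now allows us to define $\Phi_F(\omega)$ by
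\begin{equation}\label{eqn: Siegel}
\omega^0=\pi_1^{\ast}\pi_2^{\ast}\Phi_F(\omega).
\end{equation}
This is the usual Siegel operator, since $\omega^0$ is the limit of the translates of $\omega$ by $\sqrt{-1}\,tu$ for $u\in C$ and $t\to\infty$.

\section{Holomorphic differential forms}\label{sec: forms}

In this section we prove Theorem \ref{thm: main} and Corollary \ref{cor: cusp}. The main point is to compare $A(S)$ with the grading of $\Psi$.

\subsection{Admissible types}

\begin{lemma}\label{lem: roots}
We have $\Psi_2^i\subset\Psi(S)$ if and only if $\rk\D_{S_i}\geq r$. In that case
\[
|A(S)\cap\Psi_1^i|=\sum_{\beta\in A(S)}\beta(h_i)=r\,m(S_i).
\]
\end{lemma}

\begin{proof}
We work in the $i$-th factor and drop the index. If $\Psi_2\subset\Psi(S)$, then $\Psi(S)$ contains the strongly orthogonal roots $\gamma_1,\dots,\gamma_r$, so $\rk\D_S\geq r$.

Conversely, suppose $\rk\D_S\geq r$. Let $y$ be a dominant coweight which vanishes on exactly the simple roots in $S$. We use a lexicographic order which first compares the values on $y$. Then the Harish-Chandra sequence of $\D$ begins with that of $\D_S$, so $\gamma_1,\dots,\gamma_r\in\Psi(S)$. Thus $e=e_{\gamma_1}+\cdots+e_{\gamma_r}$ commutes with $y$. Since $e$ and $h$ belong to an $\mathfrak{sl}_2$-triple, $({\rm ad}\,e)^2\colon\fg_{-2}\to\fg_2$ is an isomorphism. The eigenvalues of $y$ are $\leq0$ on the source and $\geq0$ on the target. Hence they are zero, which means $\Psi_2\subset\Psi(S)$.

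Now $h$ takes only the values $0,1$ on $A(S)$, which gives the first equality. The second follows from \eqref{eqn: h} and from \eqref{eqn: index} applied to $\D$ and $\D_S$.
\end{proof}

\begin{proposition}\label{prop: admissible}
Let $\omega\in M_S(\G)$ have degree $<n$, and suppose $\Phi_F(\omega)\neq0$. Then $S$ is $F$-admissible, and $\fl'$ acts trivially on $V_S^F$.
\end{proposition}

\begin{proof}
Moving $x$ by $M(\R)^{\circ}$, we may assume that $v=\omega^0(x)\in V_S^F$ is nonzero. Let $G_{\ell}\subset M$ be the connected $\Q$-subgroup with Lie algebra $\fl$. It fixes $x$, so $\G\cap G_{\ell}$ fixes $v$. The Borel density theorem for the derived group of $G_{\ell}$ gives $\fl'v=0$. As $\fl'$ is an ideal of $\fk_0$ and $V_S^F$ is irreducible, $\fl'$ annihilates $V_S^F$.

In particular $\fl'$ annihilates the decomposable vector $e_S$, so it preserves the span of the $e_{\beta}$ with $\beta\in A(S)$. Since $\fl_i'$ is irreducible on the $i$-th factor of $\fn_2$, the set $A(S)\cap\Psi_2^i$ is either empty or all of $\Psi_2^i$. In the first case Lemma \ref{lem: roots} applies. In the second case $\alpha_i\in A(S)$, so $S_i=\emptyset$. Therefore the scalar $\mu_i$ by which $h_i$ acts on $V_S^F$ is
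\[
\mu_i=\begin{cases} r\,m(S_i)<r\,c(\D_i) & \text{in the first case},\\ r\,c(\D_i) & \text{in the second case}.\end{cases}
\]

Our cocharacter sends a subgroup of finite index in $\mathcal{O}_E^{\times}$ into $\G\cap G_{\ell}$. A unit with real conjugates $\varepsilon_1,\dots,\varepsilon_d$ acts on $v$ by $\prod_i\varepsilon_i^{\mu_i}$. Dirichlet's unit theorem then forces $\mu_1=\cdots=\mu_d$. Since $c(\D_i)$ does not depend on $i$, all factors are in the same case. This is the first case because the degree is $<n$. We obtain both (a) and (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Assertion (1) is contained in Proposition \ref{prop: admissible}. Let $S$ be $F$-admissible and $l=l(S)$. By Lemma \ref{lem: roots}, $A(S)$ consists of $l$ roots of $\Psi_0$ and $k-l$ roots of $\Psi_1$. As $\fk_0$ preserves $\fn_0$ and $\fn_1$, \eqref{eqn: VSF} gives
\begin{equation}\label{eqn: level}
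V_S^F\subset\wedge^l\fn_0\otimes\wedge^{k-l}\fn_1 .
\end{equation}
By \eqref{eqn: filtration}, the right side lies in the fiber of $\pi_1^{\ast}L^l\Omega^k_{\V}$ at $x$ and maps isomorphically to the fiber of $\pi_1^{\ast}{\rm Gr}^l_L\Omega^k_{\V}$. The sum of the spaces $V_S^F$ is direct because the sum of the $V_S$ is direct. All these bundles are $P_{\C}$-homogeneous, so the same statements hold at every point of $\D(F)$.

Dividing by $U_{\C}$ and $\G(F)'$, we obtain the embeddings $\pi_F^{\ast}\E_{S,F}\hookrightarrow L^l\Omega^k_{Y_F}$ and a fiberwise injective map
\[
\bigoplus_{l(S)=l}\pi_F^{\ast}\E_{S,F}\longrightarrow{\rm Gr}^l_L\Omega^k_{Y_F}\simeq\pi_F^{\ast}\bigl(\Omega^l_{X_F'}\otimes\pi_{F\ast}\Omega^{k-l}_{\pi_F}\bigr).
\]
The isomorphism holds because the fibers of $\pi_F$ are abelian varieties. The map descends to $X_F'$ because $\pi_{F\ast}\mathcal{O}_{Y_F}=\mathcal{O}_{X_F'}$. This proves (2).

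By (1), (2) and \eqref{eqn: Siegel}, the form $\omega^0=\sum_S\omega_S^0$ is the pullback of $\omega_F$ as a differential form. The projection to $\V$ extends over the relative torus embedding, so Lemma \ref{lem: restriction} gives (3). \qed

\subsection{Cuspidality}

We prove Corollary \ref{cor: cusp}. By Theorem \ref{thm: main}, both (1) and (2) are equivalent to $\omega_F=0$. The Borel-Serre face of $P$ is homotopy equivalent to $\D/\G(F)$, compatibly with the maps to the Borel-Serre compactification. The manifold $\D/\G(F)$ is fibered by the compact tori $U_{\R}/U_{\Z}$, and averaging along them is the identity on de Rham cohomology. Thus (3) says that $\omega^0$ is exact on $\D/\G(F)$. This is clear if $\omega_F=0$.

Conversely, assume (3). Then the pullback of $\omega_F$ is exact on $\D/\G(F)'$, and hence on the homotopy equivalent torus bundle $\mathcal{T}=\D(F)/\G(F)'$ over $Y_F$. Take a cone $\sigma$ of maximal dimension, so that $\Delta_{\sigma}\simeq Y_F$. Then $\mathcal{T}$ is the fiber product, over $\Delta_{\sigma}$, of the punctured normal bundles of the boundary divisors containing $\Delta_{\sigma}$. So $\mathcal{T}$ has a section over a dense Zariski open subset, on which $\omega_F$ is therefore exact. But $\omega_F$ extends to the smooth projective closure of $\Delta_{\sigma}$, being the restriction of $\omega$. Holomorphic forms on a smooth projective variety inject into the cohomology of any dense Zariski open subset (\cite{De} \S3.2). Hence $\omega_F=0$. \qed

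\section{The classical case}\label{sec: classical}

We turn to Theorem \ref{thm: sharp}. The implication $(1)\Rightarrow(2)$ is Proposition \ref{prop: admissible} together with Proposition \ref{prop: division} below.

For the converse, let $S$ be $F$-admissible of positive degree. Then $m(S)>0$, and every $S_i$ is nonempty and proper. If $r\geq2$, the last row of \eqref{eqn: table} is excluded. So $G$ is of type $A$ or $C$, or of type $D_N$ with $N\geq5$ and all $\D_i={\rm II}_N$, or of type $E_6$ or $E_7$. We treat the first three cases here and the last two in \S\ref{sec: exceptional}.

In each case it suffices to embed the Harish-Chandra module of $\Pi_S$ in $C^{\infty}(\G\backslash\GG(\R)^{\circ})$ with nonzero constant term along $U$. Indeed, the minimal $K$-type then gives a form $\omega\in M_S(\G)$. As it generates $\Pi_S$, we have $\omega^0\neq0$. From now on we regard all groups as defined over $E$, and write $\A$ for the adeles of $E$.

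\subsection{Theta series}

In the three classical cases, $G$ is the adjoint group of the isometry group of a skew-Hermitian space $V$ over a division algebra $B$ with positive involution. In type $A$, the algebra $B$ has degree $\delta$ over a CM field $E'$. In type $C$, it is $E$ or a totally indefinite quaternion algebra. In type $D$, it is a totally definite quaternion algebra. The cusp $F$ corresponds to an isotropic subspace $I\subset V$, and we put $V_F=I^{\perp}/I$.

\begin{proposition}
In these cases, (2) implies (1) in Theorem \ref{thm: sharp}.
\end{proposition}

\begin{proof}
Put $m=m(S)$ and use the notation of \eqref{eqn: table}. Since $\delta\mid m$ and (b) holds, there is a totally positive definite Hermitian space $V'$ over $B$ whose isometry group $H'$ at every real place is ${\rm U}(m)$, ${\rm Sp}(t)$, ${\rm O}(2t)$ in the cases I, II, III respectively. We consider the Weil representation attached to $V'\otimes_BV$. The metaplectic cover splits over the adelic points of the simply connected cover of $G$, as no odd orthogonal group occurs (cf.~\cite{Ku}). After scaling the form on $V$ by an element of $E^{\times}$ with suitable signs, the archimedean Fock space $\mathcal{F}$ is a sum of holomorphic representations. We normalize the action of $H'_{\infty}$ so that it fixes the vacuum vector.

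At one real place the Fock space is $\bigoplus_{\mu}\mu\otimes\theta(\mu)$ with $\theta(\mu)$ irreducible, as follows (\cite{KV}, \cite{EHW}). In case II (resp.~III), the representation with Young diagram $\mu$ occurs if and only if $\mu$ has at most $N$ (resp.~$g$) rows, and $\theta(\mu)$ corresponds to modular forms of weight $\mu+(t,\dots,t)$. In case I, the representation with positive part $\mu^+$ and negative part $-\mu^-$ occurs if and only if $\mu^+$ has at most $p$ rows and $\mu^-$ at most $q$ rows. The weight is then $(\mu^++m/2;\,-\mu^--m/2)$, modulo $(1,\dots,1)$. At the $i$-th place we choose $\mu$ by the next table, where exponents denote repetition.
\[
\begin{array}{c|c|c|c}
 & \mu & \sum_{\beta\in A(S)\cap\Psi^i}\beta & \mu\text{ occurs for }V_F\text{ iff}\\ \hline
{\rm I} & ((q-b)^a,(a-p)^b) & (q^a,b^{p-a};(-a)^{q-b},(-p)^b) & a\leq p-r,\ b\leq q-r\\
{\rm II} & ((N-t-1)^t) & ((N-1)^t,t^{N-t}) & t\leq N-2r\\
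{\rm III} & ((g-t+1)^t) & ((g+1)^t,t^{g-t}) & t\leq g-r
\end{array}
\]
Let $\mu$ now denote the tensor product over all real places. Comparing the two middle columns, we find $\theta(\mu)=\Pi_S$. The last column is condition (a), so $\mu$ also occurs in the Fock space $\mathcal{F}_F$ of $V'\otimes_BV_F$.

In the mixed model attached to $I$, a vector $\phi$ is a Schwartz function on $V'\otimes_BI^{\vee}$ with values in the Weil representation of $V'\otimes_BV_F$. The group $U$ multiplies $\phi(y)$ by the character given by the Gram matrix of $y$. Since $V'$ is anisotropic, the only rational $y$ with zero Gram matrix is $0$. So the constant term of the theta series of $\phi$ along $U$, evaluated at the identity, is $\Theta_F(\phi(0))$, where $\Theta_F$ is the theta distribution for $V'\otimes_BV_F$.

Evaluation at $0$ is an $H'_{\infty}$-equivariant surjection $\mathcal{F}\to\mathcal{F}_F$, so it is nonzero on the $\mu$-isotypic part. Thus some copy of $\Pi_S$ in $\mathcal{F}$ contains a vector $\phi_{\infty}$ with $\phi_{\infty}(0)\neq0$. In a rational Schr\"odinger model, $\phi_{\infty}(0)$ is a nonzero Schwartz function. Its sum over some rational translate of a sufficiently sparse lattice is nonzero. Hence $\Theta_F(\phi_{\infty}(0)\otimes\phi_f(0))\neq0$ for a suitable finite component $\phi_f$. The theta series with this $\phi_f$ give the required embedding of $\Pi_S$.
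\end{proof}

\subsection{Division algebras}\label{ssec: division}

\begin{proposition}\label{prop: division}
Let $G$ be of type $A_{N-1}$, $\G$ a congruence subgroup, and $S$ a type of degree $0<k<n$. If $\Phi_F\neq0$ on $M_S(\G)$, then $\delta$ divides $m=m(S)$.
\end{proposition}

\begin{proof}
We may assume $\delta>1$. Let $H={\rm U}(V)$. We use two consequences of the stabilized trace formula and \cite{Mok} Theorem 5.1.2, which hold for all inner forms of unitary groups (\cite{KMSW} Chapter 3).
\begin{enumerate}
\item[(i)] A discrete automorphic representation $\pi$ of $H$ has a weak base change to ${\rm GL}_N$ over $E'$. It is an isobaric sum $\psi_{\pi}$ of Speh representations $\tau[e]$ with $\tau$ unitary cuspidal.
\item[(ii)] The $\psi$-part $I_{{\rm disc},\psi}(f)$ of the discrete part of the trace formula is a linear combination of the stable characters $\prod_vf_v'(\psi_v')$. Here $\psi'$ ranges over the parameters of elliptic endoscopic groups which map to $\psi$, and $f'$ is the transfer of $f$.
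\end{enumerate}

We first show that $\psi_{\pi}$ contains a block of size $N-m$ for a suitable $\pi$. Forms in $M_S(\G)$ are square-integrable and extend to automorphic forms on $H(\A)$. So there is a non-cuspidal discrete automorphic representation $\pi$ with $\pi_{\infty}=\Pi_S$. We replace $F$ by a cusp of maximal corank at which $\pi$ has nonzero constant term. The Levi subgroup is ${\rm GL}_B(I)\times{\rm U}(V_F)$, and its first factor is ${\rm GL}_r(\C)$ at each real place.

By maximality, the constant term is cuspidal on ${\rm U}(V_F)$. By Proposition \ref{prop: admissible} it is invariant under ${\rm SL}_r(\C)^d$, and hence under ${\rm SL}_B(I)(\A)$ by strong approximation. By Lemma \ref{lem: roots}, a scalar $t>0$ at one real place acts on it by $t^{rm}$, while the square root of the modulus character is $t^{r(N-r)}$. Therefore $\pi$ is a constituent of the normalized induction of
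\[
\bigl(\chi|\cdot|^{-(N-m-r)/2}\circ{\rm Nrd}\bigr)\otimes\pi_0,
\]
where $\chi$ is a unitary Hecke character of $E'$ and $\pi_0$ is cuspidal.

By \cite{JS}, the cuspidal support of $\psi_{\pi}$ is that of $\psi_{\pi_0}$ together with the characters $\chi|\cdot|^{-j}$ and their conjugate duals, where
\[
j=\tfrac{N-m-1}{2},\ \tfrac{N-m-3}{2},\ \dots,\ \tfrac{N-m+1}{2}-r .
\]
These $j$ are positive by (a). In a sum of Speh representations, the multiplicity of $\chi[e]$ is the multiplicity of $\chi|\cdot|^{-(e-1)/2}$ in the cuspidal support minus that of $\chi|\cdot|^{-(e+1)/2}$. For $e=N-m$, this number is greater by one for $\psi_{\pi}$ than for $\psi_{\pi_0}$. Hence $\psi=\psi_{\pi}$ contains $\chi[N-m]$.

Suppose that $\delta\nmid m$. The degree $\delta$ is the least common multiple of the local indices of $B$, and these are $1$ above the places of $E$ not split in $E'$. So there is a split place $v$ whose local index $\delta_v$ does not divide $m$. The group $H_v$ is an inner form of ${\rm GL}_N$, and the endoscopic groups at $v$ are Levi subgroups of ${\rm GL}_N$. Thus each $f_v'(\psi_v')$ is a multiple of ${\rm tr}\,\psi_v(f_v^{\ast})$, where $f_v^{\ast}$ is the Jacquet-Langlands transfer of $f_v$ to ${\rm GL}_N(E_v)$.

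The representation $\psi_v$ is induced from ${\rm GL}_{N-m}\times{\rm GL}_m$, so its character is supported on elements whose characteristic polynomial has a factor of degree $m$. On the other hand, a regular orbital integral of $f_v^{\ast}$ vanishes unless all irreducible factors of the characteristic polynomial have degree divisible by $\delta_v$. Hence ${\rm tr}\,\psi_v(f_v^{\ast})=0$, and $I_{{\rm disc},\psi}=0$ by (ii).

Proper Levi subgroups contribute to the discrete part of the trace formula only representations with singular infinitesimal character. So the coefficient of $\pi$ in $I_{{\rm disc},\psi}$ is its multiplicity in the discrete spectrum, which is positive. This contradicts the linear independence of characters.
\end{proof}

\section{The exceptional case}\label{sec: exceptional}

Let $G$ be of type $E_6$ or $E_7$ and let $r=2$. By \eqref{eqn: table} there is exactly one $F$-admissible type $S$ of positive degree. The following proposition completes the proof of Theorem \ref{thm: sharp}.

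\begin{proposition}\label{prop: exceptional}
The operator $\Phi_F$ is nonzero on $M_S(\G)$ for some congruence subgroup $\G$.
\end{proposition}

\subsection{The inducing datum}

In this section we choose the positive roots so that $P$ is standard, and use Bourbaki's numbering. Then $P$ is defined by removing the vertices $1,6$ of $E_6$ or the vertex $6$ of $E_7$. The group $U$ is a quadratic space over $E$, Lorentzian at all real places. The Levi subgroup $M$ acts on it by similitudes, with similitude character $\nu=\varpi_1+\varpi_6$ or $\nu=\varpi_6$. This character is positive on real points.

By the Hasse-Minkowski theorem, $U$ contains an isotropic line. Its stabilizer $R\subset P$ is a parabolic subgroup over $E$, and no other standard parabolic subgroup is associate to $R$. The roots of the split center of its Levi subgroup $M_R$ form a system of type $BC_2$. We denote the positive long roots by $\beta_1,\beta_2$, and write $(y_1,y_2)$ for $y_1\beta_1+y_2\beta_2$. Then $\nu=(1,1)$, and the half sum of the roots of $R\cap M$ is $(b,-b)$ with $b$ as below. We put $s_0=b+1/2$.
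\[
\begin{array}{c|c|c|c|c|c|c}
 & \dim U & \text{mult. of }(\beta_1\pm\beta_2)/2 & \text{mult. of }\beta_j/2 & \rho_P & b & s_0\\ \hline
E_6 & 8 & 6 & 8 & 4\nu & 3/2 & 2\\
E_7 & 10 & 8 & 16 & 13\nu/2 & 2 & 5/2
\end{array}
\]
We shall choose a unitary automorphic representation $\xi$ of $M$ which matches the $W_{\C}$-invariant forms of top degree on $\V$. We write $I(\xi,s)$ for the normalized induction of $\xi\otimes|\nu|^s$ from $P$.

For $E_6$, the cusp $F$ is a point. Let $E'$ be the CM field over which $G$ becomes an inner form. Over $E'$, the $M$-module $W/U$ is the sum of two conjugate $8$-dimensional modules. Their determinants are $8\varpi_1-4\varpi_6=\nu^2\kappa$ and $\nu^2\kappa^{-1}$, where $\kappa=6(\varpi_1-\varpi_6)$ maps $M$ to the norm one torus of $E'/E$. At each real place, one of these modules is the tangent space of the corresponding factor of $\V$. Choose an automorphic character $\chi_0$ of the norm one torus whose archimedean components are $z\mapsto z^{\pm1}$ with the corresponding signs. We put $\xi=\chi_0\circ\kappa$, and let $\chi(z)=\chi_0((z/\bar z)^6)$, a Hecke character of $E'$.

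For $E_7$, the cusp $F$ is a product of upper half planes. The group $M$ acts on it through ${\rm PGL}_1(B)$ for a totally indefinite quaternion algebra $B$, possibly split. In each factor, the relative cotangent bundle of $\pi_2$ is a sum of $16$ copies of the Hodge line bundle. So invariant top forms on $\V$ transform with parallel weight $18$, twisted by a character of $M$. The action of $h$ shows that this character is $\nu^4$. We let $\xi$ be the pullback of a cuspidal representation $\tau$ of ${\rm PGL}_1(B)$ of parallel weight $18$ with $L(1/2,\tau)\neq0$.

Such a $\tau$ exists. By \cite{Cl1}, there is a cuspidal representation of ${\rm PGL}_2$ of this weight which is Steinberg at the ramified places of $B$ and at one further place $v_0$. Its root number changes sign under a quadratic twist which is unramified and nontrivial at $v_0$ and trivial at the real and the other ramified places. So some quadratic twist has root number $+1$, and by \cite{FH} some quadratic twist has nonzero central value. We transfer that twist to ${\rm PGL}_1(B)$.

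In both cases, take a nonzero invariant holomorphic top form $\eta$ on $\V$. For $E_7$ we take it to be the lowest weight vector of the discrete series. For a point $o\in\D$, the components of $g\mapsto(g^{\ast}\pi_1^{\ast}\eta)_o$ are left $W_{\R}$-invariant functions on $\GG(\R)^{\circ}$. On $M$ they transform by $\xi_{\infty}\nu^2$, resp.~$\xi_{\infty}\nu^4$. Since $\rho_P-s_0\nu$ equals $2\nu$, resp.~$4\nu$, we obtain the following.

\begin{lemma}\label{lem: holomorphic}
The representation $I(\xi_{\infty},-s_0)$ contains a nonzero holomorphic highest weight $\fg$-module with the infinitesimal character of the trivial representation.
\end{lemma}

\subsection{The Eisenstein series}

We refer to \cite{MW} for the general theory.

\begin{lemma}\label{lem: pole}
The standard intertwining operator $\mathcal{M}(s)$ on $I(\xi,s)$ has a pole at $s=s_0$.
\end{lemma}

\begin{proof}
Outside a finite set $T$ of places, $\mathcal{M}(s)$ acts on spherical vectors by
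\[
\prod_{j=1,2}L^T(js,\xi,r_j)/L^T(js+1,\xi,r_j),
\]
where $r_1,r_2$ are the two graded pieces of the dual nilradical \cite{La}. The representation $\xi$ is trivial on the factor $D_4$, resp.~$D_5$, of $M$, so we restrict $r_j$ to the principal ${\rm SL}_2$ of that factor. For $E_6$, $r_1$ is the sum of the two half-spin representations and $r_2$ is the vector representation, and each of the three restricts as $7+1$. For $E_7$, we have $r_1=16\otimes2$ and $r_2=10$, with $16=11+5$ and $10=9+1$. The products telescope to
\[
\frac{L^T(s-3,\chi)\,L^T(s,\chi)}{L^T(s+4,\chi)\,L^T(s+1,\chi)}\cdot
\frac{\zeta_E^T(2s-3)\,L^T(2s,\epsilon_{E'/E})}{\zeta_E^T(2s+4)\,L^T(2s+1,\epsilon_{E'/E})}
\qquad(E_6),
\]
\[
\frac{L^T(s-5,\tau)\,L^T(s-2,\tau)}{L^T(s+6,\tau)\,L^T(s+3,\tau)}\cdot
\frac{\zeta_E^T(2s-4)\,\zeta_E^T(2s)}{\zeta_E^T(2s+5)\,\zeta_E^T(2s+1)}
\qquad(E_7),
\]
where $\epsilon_{E'/E}$ is the quadratic character.

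At $s_0$ one zeta factor in the numerator has a pole. The only other factors outside the range of absolute convergence are $L^T(-1,\chi)$, $L^T(-5/2,\tau)$ and $L^T(1/2,\tau)$. The finite Euler factors at $T$ have no poles at these points, so we may restore them. The third value is nonzero by the choice of $\tau$. The first two are nonzero by the functional equation, because the gamma factors $\Gamma_{\C}(s+6)^d$ and $\Gamma_{\C}(s+17/2)^d$ are finite there. Finally, the local operators at $T$ do not vanish identically at $s_0$, as one sees on sections supported in the open cell.
\end{proof}

\begin{lemma}\label{lem: L2}
The Eisenstein series attached to $I(\xi,s)$ have a pole at $s_0$. Their leading Laurent coefficients are square-integrable, and the constant term along $U$ is injective on the space of these coefficients.
\end{lemma}

\begin{proof}
The orthogonal factor of $M_R$ is anisotropic, so $\xi|_{M_R}$ is cuspidal. Thus the series have cuspidal support on $R$, and a Laurent coefficient vanishes if its constant term along $R$ does (\cite{MW} I.3.4). This gives the last assertion.

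The constant term along $R$ is a sum of four intertwining operators applied at the parameter $(s-b,s+b)$. With $y=s_0+b$, their exponents at $s_0$ are
\[
(\tfrac12,y),\qquad(\tfrac12,-y),\qquad(-y,\tfrac12),\qquad(-y,-\tfrac12).
\]
These are distinct, and the fourth term is $\mathcal{M}(s)$. So the series have a pole by Lemma \ref{lem: pole}.

The first term is holomorphic. The second is the operator, at the parameter $y\beta_2$, for a maximal parabolic subgroup of the Levi subgroup $M_1$ with roots $\pm\beta_2/2,\pm\beta_2$. Let $\rho_1$ be the half sum of its roots. For $E_6$ we have $y=7/2$ and $\rho_1=5\beta_2/2$, so the operator converges absolutely. For $E_7$ we have $y\beta_2=\rho_1=9\beta_2/2$. A pole would give a residual representation of $M_1$. At a real place this would be an infinite-dimensional unitary Langlands quotient for ${\rm Spin}(2,10)$ with parameter $\rho_1$. Its matrix coefficients would not tend to zero, contrary to the Howe-Moore theorem (\cite{BW} IV.5).

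Hence only the last two exponents can occur in the leading coefficient. Both are strictly negative combinations of the simple roots $(\beta_1-\beta_2)/2$ and $\beta_2/2$. Langlands' criterion (\cite{MW} I.4.11) gives square-integrability.
\end{proof}

\subsection{Proof of Proposition \ref{prop: exceptional}}

Fix the finite component of the section so that the leading coefficient is nonzero on $I(\xi_{\infty},s_0)$. By Lemma \ref{lem: L2}, its image $J$ is a unitary quotient of $I(\xi_{\infty},s_0)$. Passing to Hermitian duals, we obtain
\[
J\subset I(\xi_{\infty},-s_0)\subset{\rm Ind}_R\bigl(\xi_{\infty}|_{M_R},\,(-y,-\tfrac12)\bigr).
\]
The orthogonal factor of $M_R$ is compact at the real places. For $E_7$, the real points of $M_R$ map onto ${\rm PGL}_2(\R)^d$, since they meet every component of $\GG(\R)$. So $\xi_{\infty}|_{M_R}$ is irreducible and tempered. As $(y,1/2)$ is strictly dominant, the Langlands classification shows that the representation on the right has a unique irreducible submodule. Therefore $J$ is irreducible and lies in every nonzero submodule of $I(\xi_{\infty},-s_0)$.

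In particular $J$ lies in the sum of the conjugates, under the component group of $\GG(\R)$, of the module in Lemma \ref{lem: holomorphic}. Since $J$ is unitary and stable under these conjugations, its restriction to $\GG(\R)^{\circ}$ contains $\Pi_{S'}$ for some type $S'$. The constant term along $U$ is nonzero on $\Pi_{S'}$ by Lemma \ref{lem: L2}. As $P(E)$ meets every component of $\GG(\R)$, it is nonzero on $\GG(\R)^{\circ}$ after a right translation by a finite adelic element. We obtain $\omega\in M_{S'}(\G)$ with $\Phi_F(\omega)\neq0$ for some congruence subgroup $\G$.

The Langlands parameter of $J$ shows that it is neither tempered nor finite-dimensional. So the degree of $S'$ is neither $n$ nor $0$. By Proposition \ref{prop: admissible}, $S'$ is $F$-admissible, and hence $S'=S$. \qed

\end{document}
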